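# Quantum free energy minimizers for the gravitational Hartree equation: second-order semiclassics and a sharp uniqueness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Hong and Seok proved that free energy minimizers of the gravitational Hartree equation converge to Vlasov–Poisson minimizers as $\hbar\to0$. We remove one of their hypotheses, prove convergence in trace norm, obtain rates, and compute the $\hbar^2$ term of the free energy. We also settle the question of uniqueness for all small $\hbar$ in a class containing the polytropes. For $\beta(s)=s^m$ with $m>5/3$, the quantum minimizer is unique up to translation for all small $\hbar$ if and only if $m\le2$.

## 1. Known and new results

### Setting

Fix $M>0$. Throughout, $\beta$ satisfies:

- **(A1)** $\beta\in C^1[0,\infty)$ is strictly convex and $\beta(0)=\beta'(0)=0$.
- **(A2)** $\beta(s)\ge cs^{m_1}$ for large $s$, for some $m_1>5/3$.
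- **(A3)** $\beta(s)\le Cs^{m_2}$ for small $s$, for some $m_2>5/3$.

Let $f=(\beta')^{-1}$ on $[0,\infty)$ and $f=0$ on $(-\infty,0)$. Put
$$F(t)=\int_0^tf,\qquad G(w)=\int_{\mathbb R^3}F(w-\tfrac12|p|^2)\,dp,\qquad g=G'.$$
Then $F$ is the Legendre transform of $\beta$. Since $g(w)=c\int(w-t)_+^{3/2}df(t)$, the derivative $g'$ is locally Hölder, and it is positive on $(0,\infty)$. From $\beta(s)\le s\beta'(s)\le\beta(2s)$ we get, with $k_i=1/(m_i-1)<3/2$,
$$f(t)\le C(1+t_+^{k_1}),\qquad f(t)\ge ct^{k_2}\ \text{ for small }t>0.\tag{1.1}$$

Write $\tau=(2\pi\hbar)^3\operatorname{Tr}$ and $T=-\frac{\hbar^2}2\Delta$. Give $\dot H^1\subset L^6(\mathbb R^3)$ the norm $\|V\|_*^2=\frac1{8\pi}\int|\nabla V|^2$.

A *state* is an operator $\gamma\ge0$ with $\tau\gamma=M$ and $\tau(T\gamma)+\tau\beta(\gamma)<\infty$. Its density and potential are $\rho_\gamma(x)=(2\pi\hbar)^3\gamma(x,x)$ and $U_\gamma=|x|^{-1}*\rho_\gamma$. The free energy is
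$$J_\hbar(\gamma)=\tau(T\gamma)+\tau\beta(\gamma)-\|U_\gamma\|_*^2,\qquad E_\hbar=\inf J_\hbar .$$
For $\hbar=0$, states are functions on $\mathbb R^6$, $\tau$ is the integral, and $T=|p|^2/2$. We write $\operatorname{Op}$ for Töplitz quantization and $\operatorname{Hus}$ for the Husimi transform (see §2).

### Known results

**Classical theorem** (Guo–Rein [GR], Rein [R]; see also [CHS, Theorem 1.1 and Proposition 5.1]). *We have $-\infty<E_0<0$. Every minimizing sequence has a subsequence whose potentials converge in $\dot H^1$, after translations, to the potential of a minimizer. Every minimizer has the form $Q=f(W-|p|^2/2)$, where $W=U-\mu$, $U=U_Q\in C^2$ and $\mu>0$. It is compactly supported, and $U$ is radial up to translation.*

Aki, Dolbeault and Sparber [ADS] constructed quantum minimizers when $E_\hbar<0$, under (A1) and

- **(A4)** $s\beta'(s)\le3\beta(s)$.

Under (A1)–(A4), Choi, Hong and Seok [CHS] proved that minimizers exist for small $\hbar$ and that $E_\hbar\to E_0$. Along subsequences and after translations, they proved convergence of the multipliers, of the potentials in $\dot H^1\cap C^{0,\alpha}$ for $\alpha<1/5$, of the states in operator norm, and of the Husimi functions in $L^\infty$. They give no rate. They record uniqueness as open, and suggest that it might be inherited from the classical limit.

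To my knowledge, [CHS] is the best previous result on this problem. Rates are known for trapped fermions with *repulsive* interaction at zero temperature [CL]. Remainder estimates for Riesz means are known for $C^{2,\alpha}$ potentials [M], but we have no such uniform bound on the self-consistent potentials.

### New results

Say that $f$ has *order* $\theta\in[0,1]$ if, for every $L$ and all $|s|\le1$, the total variation of $f(\cdot+s)-f$ on $(-\infty,L]$ is at most $C_L|s|^\theta$. Every $f$ has order $0$, and every convex $f$ has order $1$. For $\beta=s^m$, $f$ has order $\min\{1,1/(m-1)\}$.

**Theorem A.** *Assume only (A1)–(A3).*

1. *For small $\hbar$, minimizers exist. Each has the form $Q_\hbar=f(U_\hbar-\mu_\hbar-T)$, where $U_\hbar=U_{Q_\hbar}$ and $\mu_\hbar\ge c>0$.*
2. *Any sequence of minimizers with $\hbar\to0$ has a subsequence along which, after translations and for some classical minimizer $Q$,*
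$$\mu_\hbar\to\mu,\qquad U_\hbar\to U\ \text{ in }\dot H^1\cap C^{1,\alpha}\ \text{ for all }\alpha<1,$$
$$\tau|Q_\hbar-\operatorname{Op}Q|+\|Q_\hbar-\operatorname{Op}Q\|+\|\operatorname{Hus}Q_\hbar-Q\|_{L^1\cap L^\infty}\to0.$$
3. *If $f$ has order $\theta\le1/2$, then $|E_\hbar-E_0|\le C\hbar^{4(2+\theta)/5}$. In particular, the error is always $O(\hbar^{8/5})$. If $f$ has order $\theta>1/2$, then*
$$E_\hbar=E_0+\kappa\hbar^2+o(\hbar^2),\qquad \kappa=\min_Q\frac\pi6\int g(W)g'(W)\,dx>0 .$$
*The minimum is over classical minimizers, and every limit in part 2 attains it.*

The next results use the condition

- **(B)** $\beta\in C^2(0,\infty)$ and $s^2\beta''\ge\frac53(s\beta'-\beta)$.

This condition is linear in $\beta$. It holds for all finite positive combinations of powers $s^m$ with $m>5/3$. Under (B), the classical minimizer is unique up to translation (Lemma 6), and $Q$ denotes the one that is radial about $0$.

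**Theorem B.** *Assume (B), and let $f$ have order $\theta$. After translations, all minimizers satisfy*
$$\|U_\hbar-U\|_*+|\mu_\hbar-\mu|=\begin{cases}O(\hbar^{2(2+\theta)/5}),&\theta\le1/2,\\ o(\hbar),&\theta>1/2.\end{cases}$$
*If $f$ is convex, then moreover $c\hbar\le\|\operatorname{Hus}Q_\hbar-Q\|_{L^1}\le C\hbar$ for small $\hbar$.*

**Theorem C.**

1. *Assume (B) and $\liminf_{s\to0}\beta(s)/s^2>0$. For all small $\hbar$, the minimizer is unique up to translation and is rotation invariant about its center.*
2. *Assume $\liminf_{s\to0}\beta(s)/s^2=0$. For all small $\hbar$, the interval $[c\hbar,\hbar]$ contains a value of the Planck constant at which there are two minimizers that are not translates of each other. Under (B), so does the interval $[\hbar-C\hbar^{9/5},\hbar]$.*

For $\beta=s^m$, where [CHS] requires $5/3<m\le3$, this gives:

| Range | $E_\hbar-E_0$ | Unique up to translation for all small $\hbar$? |
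|---|---|---|
| $5/3<m\le2$ | $\kappa\hbar^2+o(\hbar^2)$ | yes |
| $2<m<3$ | $\kappa\hbar^2+o(\hbar^2)$ | no |
| $m\ge3$ | $O\big(\hbar^{\frac45(2+\frac1{m-1})}\big)$ | no |

Thus uniqueness can fail even when the classical minimizer is unique and nondegenerate. For $5/3<m\le2$ and small $\hbar$, the stability of the set of minimizers proved in [ADS] becomes orbital stability of a single state.

We do not identify the $\hbar^2$ term for $m\ge3$. Nor do we decide whether non-uniqueness comes from nonradial minimizers or from several radial ones.

## 2. Tools

We use the Lieb–Thirring inequalities (see [LP, Appendix]): for $1<r<\infty$,
$$\tau(V-T)_+^{9/2}\le C\|V\|_6^6,\qquad \|\rho_\gamma\|_{\frac{5r-3}{3r-1}}\le C(\tau\gamma^r)^{\frac2{5r-3}}(\tau T\gamma)^{\frac{3(r-1)}{5r-3}}.\tag{2.1}$$

For $z=(q,p)$ let $\varphi_z(x)=(\pi\hbar)^{-3/4}e^{-|x-q|^2/2\hbar+ip\cdot x/\hbar}$, and set
$$\operatorname{Op}b=(2\pi\hbar)^{-3}\int b(z)|\varphi_z\rangle\langle\varphi_z|\,dz,\qquad \operatorname{Hus}\gamma(z)=\langle\varphi_z,\gamma\varphi_z\rangle .$$
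Both maps have the following standard properties.

- They preserve positivity and mass.
- They are contractions between $L^1$ and the norm $\tau|\cdot|$, and between $L^\infty$ and the operator norm.
- They do not increase $\tau\beta(\cdot)$ (the Berezin–Lieb inequalities).
- On states, they add $3\hbar M/4$ to the kinetic energy and replace $\rho$ by $e^{\hbar\Delta/4}\rho$.

Also, $\operatorname{Hus}\operatorname{Op}$ is convolution with a Gaussian approximate identity.

Let $\mathcal W_R$ be the set of real continuous $W$ with $|W|\le R$ and with $W\le-2/R$ outside $B_R$. Let $\mathcal W_R'$ be the subset on which
$$\|\nabla W\|_\infty+\|\Delta W\|_\infty+\|\nabla^2W\|_2\le R.$$
For $W\in\mathcal W_R$ and $0<\hbar\le1$ put
$$A=W-T,\qquad a=W(q)-\tfrac12|p|^2,\qquad \Pi=\mathbf 1(A>-1/R),\qquad P=-i\hbar\nabla.$$
The essential spectrum of $A$ lies in $(-\infty,-2/R]$, so $\Pi$ has finite rank. Constants may depend on $R$.

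**Lemma 1.** *We have $\rho_\Pi\le C$ and $\int e^{c|x|}\rho_\Pi\le C$. As $W$ ranges over $\mathcal W_R$ and $\hbar$ over a compact subset of $(0,1]$, the normalized eigenfunctions in $\operatorname{ran}\Pi$ form a precompact subset of $H^1$.*

*Proof.* We have $\Pi\le e^{1/R}e^A$, and the kernel of $e^A$ is at most $e^R$ times that of $e^{-T}$. This bounds $\rho_\Pi$. If $Au=\lambda u$ and $\phi$ is real, integration by parts gives
$$\langle\phi u,(\lambda-A)\phi u\rangle=\frac{\hbar^2}2\int|\nabla\phi|^2|u|^2.\tag{2.2}$$
Take $\phi=e^{c\min(|x|,N)/2}$ with $c$ small. For $\lambda>-1/R$ we have $\lambda-W\ge1/R$ outside $B_R$. Letting $N\to\infty$ gives $\int e^{c|x|}|u|^2\le C\int_{B_R}|u|^2$. Summing over an eigenbasis proves the second bound. The same decay, together with the $H^2$ bound from the equation, gives precompactness. ∎

**Lemma 2.** *Let $\hbar_n\to0$, and let $W_n\to W$ uniformly, with $W_n,W\in\mathcal W_R'$. For $h\in C_0(\mathbb R)$ and $\phi\in C_c^\infty(\mathbb R^3)$,*
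$$\|h(A_n)-\operatorname{Op}h(a)\|\to0,\qquad\|[\phi,h(A_n)]\|\to0.$$
*If $h$ is continuous and vanishes on $(-\infty,-1/R]$, then also $\tau|h(A_n)-\operatorname{Op}h(a)|\to0$. In particular, the density of $h(A_n)$ tends to $\int h(a)\,dp$ in $L^1$.*

*Proof.* The map $\mathcal Vu(z)=(2\pi\hbar)^{-3/2}\langle\varphi_z,u\rangle$ is an isometry, and $\operatorname{Op}b=\mathcal V^*b\mathcal V$. We have
$$T-\tfrac12|p|^2=P\cdot(P-p)-\tfrac12|P-p|^2,\qquad (P-p)\varphi_z=i(x-q)\varphi_z,$$
and $|W_n(x)-W_n(q)|\le R|x-q|$. Plancherel's theorem in $p$ therefore gives
$$\|(\mathcal VA_n-a_n\mathcal V)u\|\le C\sqrt{\hbar_n}\,(\|u\|+\|Pu\|).$$
Hence $\|\mathcal Vh(A_n)-h(a)\mathcal V\|\to0$ for $h(t)=(t\pm i)^{-1}$. For these $h$, also $\|[\phi,h(A_n)]\|=O(\hbar_n)$. Each of the two convergence properties defines a closed subalgebra of $C_0(\mathbb R)$, so Stone–Weierstrass proves the first assertions.

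For the trace norm we may assume $h\ge0$ and $h\in C_c(\mathbb R)$, since values above $R$ are irrelevant. Let $Y=\operatorname{Op}h(a)$ and $Y'=\operatorname{Op}\mathbf 1_\Omega$, where $\Omega$ is a compact neighborhood of $\operatorname{supp}h(a)$. Let $N$ project onto the sum of the ranges of $\Pi_n$ and $\mathbf 1(Y'\ge\frac12)$. Then $\tau N\le C$ and $1-N\le2(1-Y')$, so
$$\tau(Y(1-N))\le2\int_{\Omega^c}\operatorname{Hus}Y\to0.$$
Since $h(A_n)(1-N)=0$,
$$\tau|h(A_n)-Y|\le\|h(A_n)-Y\|\,\tau N+(\tau Y)^{1/2}\big(\tau(Y(1-N))\big)^{1/2}\to0.\qquad∎$$

For $V\in\dot H^1$, $\nu>0$ and $\hbar\ge0$, define
$$L_\hbar(V,\nu)=\|V\|_*^2-\nu M-\tau F(V-\nu-T).$$
When $\hbar=0$ we only use continuous $V$ vanishing at infinity. The mass $\tau f(V-\nu-T)$ is continuous in $\nu$, strictly decreasing while positive, and zero for large $\nu$. Let $\nu_\hbar(V)$ be the value of $\nu>0$, if any, at which it equals $M$.

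Since $\int V\rho_\gamma=2\langle V,U_\gamma\rangle_*$, every state satisfies, with $A=V-\nu-T$,
$$J_\hbar(\gamma)=\|V\|_*^2-\nu M+\tau\big(\beta(\gamma)-A\gamma\big)-\|V-U_\gamma\|_*^2.\tag{2.3}$$

**Lemma 3.**

(a) *$J_\hbar(\gamma)\ge L_\hbar(U_\gamma,\nu)$, with equality if and only if $\gamma=f(U_\gamma-\nu-T)$.*

(b) *If $\nu=\nu_\hbar(V)$ and $\gamma=f(V-\nu-T)$, then $J_\hbar(\gamma)=L_\hbar(V,\nu)-\|V-U_\gamma\|_*^2$.*

*Proof.* By (2.3), it suffices to show that $\tau(\beta(\gamma)-A\gamma)\ge-\tau F(A)$, with equality exactly for $\gamma=f(A)$. For $\hbar=0$ this is Young's inequality. For $\hbar>0$, write $\gamma=\sum s_j|u_j\rangle\langle u_j|$ with $s_j>0$ and $u_j$ orthonormal. By Young's and Jensen's inequalities,
$$\beta(s_j)-s_j\langle u_j,Au_j\rangle\ge-F(\langle u_j,Au_j\rangle)\ge-\langle u_j,F(A)u_j\rangle .$$
Sum over $j$. Equality forces $s_j=f(\langle u_j,Au_j\rangle)$. Since $F$ is strictly convex on $(0,\infty)$, it also forces each $u_j$ to be an eigenvector of $A$. Finally, it forces $F(A)=0$ on $\ker\gamma$. These conditions say that $\gamma=f(A)$. ∎

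## 3. Proof of Theorem A, parts 1 and 2

**Step 1: the leading order.** Suppose $J_\hbar(\gamma)\le0$. The Hardy–Littlewood–Sobolev inequality, (2.1) with $r=9/7$, Hölder's inequality and (A2) give
$$\|U_\gamma\|_*^2\le C(\tau\gamma^{9/7})^{7/6}(\tau T\gamma)^{1/2}\le C\big(1+\tau\beta(\gamma)\big)^{k_1/3}(\tau T\gamma)^{1/2}.$$
Since $k_1/3<1/2$, it follows that $\tau T\gamma+\tau\beta(\gamma)\le C$. By (2.1) with $r=5/3$, $\rho_\gamma$ is bounded in $L^{4/3}\subset\dot H^{-3/4}$. Hence $\|U_\gamma-e^{\hbar\Delta/4}U_\gamma\|_*\le C\hbar^{1/8}$. Consequently
$$J_0(\operatorname{Hus}\gamma)\le J_\hbar(\gamma)+C\hbar^{1/8},\qquad\text{and likewise}\qquad J_\hbar(\operatorname{Op}Q)\le E_0+C\hbar^{1/8}.$$
Thus $E_\hbar\to E_0$.

Call $(\hbar_n,\gamma_n)$ *almost minimizing* if $\hbar_n\to0$ and $J_{\hbar_n}(\gamma_n)\to E_0$. Apply the classical theorem to $\operatorname{Hus}\gamma_n$. After passing to a subsequence and translating, $U_{\gamma_n}\to U$ in $\dot H^1$, where $U$ is the potential of a classical minimizer.

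**Step 2: a lower bound on the multiplier.** For large $n$, a fixed ball carries at least half the mass of $\gamma_n$. So $U_{\gamma_n}\ge M/(4r)$ on $B_r$ for all large $r$. Put $\nu_*=M/(12r)$. Comparison with the Dirichlet Laplacian on a cube in $B_r$ shows that $U_{\gamma_n}-\nu_*-T$ has at least $c\hbar_n^{-3}r^3\nu_*^{3/2}$ eigenvalues above $\nu_*$. By (1.1), for a fixed large $r$,
$$\tau f(U_{\gamma_n}-\nu_*-T)\ge c\nu_*^{k_2-3/2}>M.$$
Thus $\nu_{\hbar_n}(U_{\gamma_n})$ exists and is at least $\nu_*$.

**Step 3: regularization.** Define $S\gamma=f(U_\gamma-\nu_\hbar(U_\gamma)-T)$. By Lemma 3,
$$J_\hbar(S\gamma)+\|U_\gamma-U_{S\gamma}\|_*^2=L_\hbar\big(U_\gamma,\nu_\hbar(U_\gamma)\big)\le J_\hbar(\gamma).\tag{3.1}$$
So $S\gamma_n$ is almost minimizing, and $U_{S\gamma_n}\to U$ in $\dot H^1$.

For $r=9/(2k_1)>3$ we have $f(t)^r\le C(f(t)+t_+^{9/2})$. The first inequality in (2.1) then bounds $\tau(S\gamma_n)^r$. The second bounds $\rho_{S\gamma_n}$ in $L^s$ for some $s>3/2$. Hence the $U_{S\gamma_n}$ are uniformly Hölder continuous, and they converge to $U$ uniformly. Applying Step 2 to $S\gamma_n$, we get $S^2\gamma_n=f(W_n-T)$, where $W_n=U_{S\gamma_n}-\nu_{\hbar_n}(U_{S\gamma_n})$ lies in a fixed $\mathcal W_R$ for large $n$.

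Arguing by contradiction, we obtain $R,\delta>0$ with the following property. If $\hbar\le\delta$ and $J_\hbar(\gamma)\le E_0+\delta$, then $S^2\gamma$ is defined, and a translate of $U_{S\gamma}-\nu_\hbar(U_{S\gamma})$ lies in $\mathcal W_R$.

**Step 4: existence.** Fix a small $\hbar$. Apply $S^2$ and these translations to a minimizing sequence. By (3.1), the new sequence is minimizing. By Lemma 1, it has bounded rank, bounded eigenvalues, and eigenfunctions precompact in $H^1$. A subsequence therefore converges to a minimizer.

For any minimizer $Q_\hbar$, equality holds in (3.1). Lemma 3(a) gives $Q_\hbar=SQ_\hbar=S^2Q_\hbar$. So, after translation, $W_\hbar:=U_\hbar-\mu_\hbar\in\mathcal W_R$, and in particular $\mu_\hbar\ge2/R$. Moreover $\rho_{Q_\hbar}\le f(R)\rho_\Pi\le C$. Hence $U_\hbar$ is bounded in every $C^{1,\alpha}$ with $\alpha<1$, and $W_\hbar\in\mathcal W_R'$ after enlarging $R$.

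**Step 5: convergence.** By Steps 1–3, along a subsequence and after translations, $U_\hbar\to U$ in $\dot H^1\cap L^\infty$ and $\mu_\hbar\to\tilde\mu>0$. Interpolation gives convergence in $C^{1,\alpha}$. Lemma 2 with $h=f$ gives $\int g(U-\tilde\mu)=M$, so $\tilde\mu=\mu$. The same lemma gives convergence in the trace and operator norms. Applying $\operatorname{Hus}$ finishes the proof, since $Q\in C_c(\mathbb R^6)$. ∎

## 4. The second-order term

Harrell and Stubbe [HS] combine the Thomas–Reiche–Kuhn sum rule with the trapezoid inequality, and Stubbe [S] differentiates in the coupling constant. We follow these ideas, but expand the trapezoid error and evaluate it with two further sum rules.

**Lemma 4.** *Let $W\in\mathcal W_R'$, and let $h$ be smooth and vanish on $(-\infty,-1/R]$. Then*
$$\Big|\hbar\,\partial_\hbar\big(\tau h(A)\big)-\frac{\hbar^2}{12}\tau\big(\Delta W\,h''(A)\big)\Big|\le C\hbar^4\|h^{(5)}\|_1 .$$

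*Proof.* Let $u_j$ be a real orthonormal eigenbasis of $\operatorname{ran}\Pi$, with eigenvalues $\lambda_j$. By Lemma 1 and the equation, $u_j\in H^3$, $x_iu_j\in H^2$ and $(\partial_iW)u_j\in H^1$.

For $B\in\{x_i,P_i,\partial_iW\}$, define a symmetric positive measure on $\{\max(\lambda,\lambda')>-1/R\}$ by
$$\mathfrak m_B(I\times I')=\mathfrak m_B(I'\times I)=(2\pi\hbar)^3\sum_{\lambda_j\in I}\|\mathbf 1_{I'}(A)Bu_j\|^2,\qquad I\subset(-1/R,\infty).$$
This is consistent because $B$ is symmetric. Write $\delta=\lambda-\lambda'$. The identities
$$(\lambda_j-A)x_iu_j=-\mathrm i\hbar P_iu_j,\qquad(\lambda_j-A)P_iu_j=-\mathrm i\hbar(\partial_iW)u_j\tag{4.1}$$
give $\delta^2\mathfrak m_{x_i}=\hbar^2\mathfrak m_{P_i}$ and $\delta^2\mathfrak m_{P_i}=\hbar^2\mathfrak m_{\partial_iW}$.

If $\psi$ vanishes on $(-\infty,-1/R]$, then by symmetry
$$\int\delta\,(\psi(\lambda)-\psi(\lambda'))\,d\mathfrak m_B=2(2\pi\hbar)^3\sum_j\psi(\lambda_j)\langle Bu_j,(\lambda_j-A)Bu_j\rangle=\hbar^2\tau\big(w_B\psi(A)\big).\tag{4.2}$$
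Here $w_{x_i}=1$ and $w_{\partial_iW}=|\nabla\partial_iW|^2$ by (2.2), while $w_{P_i}=-\partial_i^2W$ by (4.1) and integration by parts.

Let $h^{[1]}=(h(\lambda)-h(\lambda'))/\delta$, with value $h'$ on the diagonal. Then (4.2) with $B=x_i$ gives $\int h^{[1]}d\mathfrak m_{P_i}=\tau h(A)$. Locally in $\hbar$, only finitely many analytic eigenvalue branches contribute to $\tau h(A)$. The Feynman–Hellmann formula thus yields
$$\hbar\partial_\hbar\big(\tau h(A)\big)=3\tau h(A)-\tau\big(P^2h'(A)\big)=\sum_i\int\Big(h^{[1]}-\frac{h'(\lambda)+h'(\lambda')}2\Big)d\mathfrak m_{P_i}.$$
By the Euler–Maclaurin formula, the integrand equals
$$-\frac\delta{12}\big(h''(\lambda)-h''(\lambda')\big)+\frac{\delta^4}{24}\int_0^1t^2(1-t)^2h^{(5)}(\lambda'+t\delta)\,dt .$$
By (4.2), the first term contributes $\frac{\hbar^2}{12}\tau(\Delta W\,h''(A))$. The second is bounded in absolute value by $\delta^3(\psi(\lambda)-\psi(\lambda'))$, where $\psi(t)=\int_{-\infty}^t|h^{(5)}|$. By (4.2) with $B=\partial_iW$, it contributes at most
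$$\hbar^4\tau\big(|\nabla^2W|^2\psi(A)\big)\le\hbar^4\|h^{(5)}\|_1\|\rho_\Pi\|_\infty\|\nabla^2W\|_2^2.\qquad∎$$

Write $\tau_s$ and $A_s$ for $\tau$ and $A$ at Planck constant $s$. Put $I_s(h)=\tau_sh(A_s)$ and $I_0(h)=\iint h(a)$. By Lemma 2, $I_s(h)\to I_0(h)$ as $s\to0$. Integrating Lemma 4 gives
$$I_\hbar(h)-I_0(h)=\frac1{12}\int_0^\hbar\tau_s\big(\Delta W\,h''(A_s)\big)\,s\,ds+O\big(\hbar^4\|h^{(5)}\|_1\big).\tag{4.3}$$

**Eigenvalues in short intervals.** Let $\hbar$ be small and put $\eta=\hbar^{4/5}$. For an interval $\Lambda$, let $n(\Lambda)=\sup_{0\le s\le\hbar}I_s(\mathbf 1_\Lambda)$, and let $\Lambda^+$ be the $\eta$-neighborhood of $\Lambda$.

For $\Lambda\subset(-1/R,\infty)$, integration in $p$ gives $I_0(\mathbf 1_\Lambda)\le C|\Lambda|$, and Lemma 1 gives $n(\Lambda)\le C$. If $|\Lambda|\le3\eta$ and $\Lambda^+\subset(-1/R,\infty)$, apply (4.3) to a bump $\mathbf 1_\Lambda\le h\le\mathbf 1_{\Lambda^+}$ of scale $\eta$. This gives
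$$n(\Lambda)\le C\eta+C\hbar^2\eta^{-2}n(\Lambda^+)+C\hbar^4\eta^{-4}\le C\eta+C\eta^{1/2}n(\Lambda^+).$$
Using this twice, we get $n(\Lambda)\le C\eta$ for intervals of length $\eta$ in $[-1/(2R),\infty)$. Summing over such intervals, every $\psi\in W^{1,1}$ supported in that half-line satisfies
$$I_s(|\psi|)\le C\big(\|\psi\|_1+\eta\|\psi'\|_1\big),\qquad0\le s\le\hbar.\tag{4.4}$$
Applying (4.3) to a step function smoothed at scale $\eta$ also gives
$$I_\hbar(\mathbf 1_{(0,\infty)})=I_0(\mathbf 1_{(0,\infty)})+O(\hbar^{4/5}).\tag{4.5}$$

Set $D_\hbar(W)=I_0(F)-I_\hbar(F)$, so that $L_\hbar(V,\nu)=L_0(V,\nu)+D_\hbar(V-\nu)$. The limit below is the familiar Wigner–Kirkwood coefficient.

**Lemma 5.** *If $f$ has order $\theta$, then $|D_\hbar(W)|\le C(\hbar^2+\hbar^{4(2+\theta)/5})$ uniformly on $\mathcal W_R'$. Suppose in addition that $\theta>1/2$, that $\hbar_n$ and $W_n$ are as in Lemma 2, and that $\Delta W_n\to\Delta W$ in $L^1$. Then*
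$$\hbar_n^{-2}D_{\hbar_n}(W_n)\to-\frac1{24}\int g'(W)\Delta W .$$

*Proof.* Let $\sigma$ be the measure $df$, smoothly cut off beyond $R+1$. We may replace $F$ by $t_+*\sigma$. In total variation, $\|\sigma(\cdot+s)-\sigma\|\le C|s|^\theta$. Write $k_\eta=\eta^{-1}k(\cdot/\eta)$. Then $\|k_\eta*\sigma\|_1\le C_k\eta^\theta$ whenever $k$ is bounded, is supported in $[-1,1]$, and has integral zero.

Choose $\omega\in C_c^\infty(-1,1)$ with $\int\omega=1$ and $\int t\omega=\int t^2\omega=0$. Put $h=\omega_\eta*F$. The function $\zeta=\omega*t_+-t_+$ is Lipschitz, is supported in $[-1,1]$, and has integral zero. We have
$$h-F=\eta^2\zeta_\eta*\sigma,\qquad h''=\omega_\eta*\sigma,\qquad h^{(5)}=\eta^{-3}(\omega''')_\eta*\sigma .$$
By (4.4), $I_s(|h-F|)\le C\eta^{2+\theta}$ and $I_s(|h''|)\le C$. Also $\hbar^4\|h^{(5)}\|_1\le C\eta^{2+\theta}$. So (4.3) gives
$$D_\hbar(W)=-\frac1{12}\int_0^\hbar\tau_s\big(\Delta W\,(\omega_\eta*\sigma)(A_s)\big)\,s\,ds+O(\eta^{2+\theta}),$$
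which proves the first claim.

If $\theta>1/2$, then $\eta^{2+\theta}=o(\hbar^2)$. Also $\sigma\in L^1(0,\infty)$, because its translates are norm continuous. Choose $\sigma_\varepsilon\in C_c^\infty(0,\infty)$ within $\varepsilon$ of $\sigma$ in $L^1$. By (4.4), replacing $\sigma$ by $\sigma_\varepsilon$ changes the trace above by $O(\varepsilon)$. Since $\omega_\eta*\sigma_\varepsilon\to\sigma_\varepsilon$ uniformly, Lemma 2 shows that the new trace converges, along any sequence $s_n\in(0,\hbar_n]$, to
$$\iint\Delta W\,\sigma_\varepsilon(a)=\int g'(W)\Delta W+O(\varepsilon).$$
Let $\varepsilon\to0$. ∎

**Proof of Theorem A, part 3.** Put $\Phi(V)=L_0(V,\nu_0(V))$. Lemma 3(b) gives $\Phi\ge E_0$.

For any classical minimizer, Lemma 2 and strict monotonicity of the mass in $\nu$ give $\nu_\hbar(U)\to\mu$. By Lemma 3,
$$E_\hbar\le L_\hbar(U,\nu_\hbar(U))\le E_0+D_\hbar(U-\nu_\hbar(U)).$$
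Along any subsequence as in part 2, $\nu_0(U_\hbar)$ tends to the multiplier of the limit. Lemma 3(a) gives
$$E_\hbar\ge\Phi(U_\hbar)+D_\hbar(U_\hbar-\nu_0(U_\hbar)).\tag{4.6}$$
Apply Lemma 5 to both bounds. In the limit $\Delta W=-4\pi g(W)$, and $\Delta U_\hbar\to\Delta U$ in $L^1$ by the trace norm convergence. Since every sequence has a subsequence as in part 2, all assertions follow. ∎

## 5. The classical minimizer under (B)

For a classical minimizer and $u\in\dot H^1$, define
$$\bar u=\frac{\int g'(W)u}{\int g'(W)},\qquad K(u)=\|u\|_*^2-\frac12\int g'(W)(u-\bar u)^2 .$$
The next lemma is a form of the classical "adiabatic index at least $4/3$" criterion of stellar stability, due to Ledoux. See [LY] for a related uniqueness theorem. We include a proof under our hypotheses.

**Lemma 6.** *Under (B), the classical minimizer is unique up to translation, and $K(u)\ge c\|u\|_*^2$ for all $u$ orthogonal in $\dot H^1$ to $\partial_1U,\partial_2U,\partial_3U$. As $u\to0$ in $\dot H^1\cap C_0$,*
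$$\nu_0(U+u)=\mu+\bar u+o(\|u\|_*),\qquad\Phi(U+u)=E_0+K(u)+o(\|u\|_*^2).\tag{5.1}$$

*Proof.* **The equation of state.** At $t=\beta'(s)$ we have $F=s\beta'-\beta>0$, $F'=s$ and $F''=1/\beta''$. So (B) says that $F^{2/5}$ is concave on $(0,\infty)$.

We use the Borell–Brascamp–Lieb theorem [BL]: if $\phi^{1/\alpha}$ and $\psi^{1/\alpha'}$ are concave on their supporting intervals, with $\alpha,\alpha'>0$, then so is $(\phi*\psi)^{1/(\alpha+\alpha'+1)}$. Since $G=cF*t_+^{1/2}$, the function $G^{1/4}$ is concave on $(0,\infty)$. That is,
$$g^2/g'\ge\tfrac43G.\tag{5.2}$$
Equality cannot hold on a whole interval $(0,w_0)$. It would give $G=cw^4$ there, contradicting (1.1).

**Radial solutions.** Let $W$ be any radial $C^2$ solution of $-\Delta W=4\pi g(W)$ with $W(0)>0$. Then $W'<0$ for $r>0$. If $W$ stayed positive, then for $r\ge1$ we would have
$$W\ge r|W'|\ge\max\{c/r,\ \tfrac{4\pi}3r^2g(W)\}.$$
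This is impossible for large $r$, because $g(w)\ge cw^{k_2+3/2}$ for small $w$ and $k_2+3/2<3$. So $W$ has a zero $r_0$.

We claim that a regular radial solution of
$$-\Delta v=4\pi g'(W)v,\qquad\int g'(W)v=0\tag{5.3}$$
must vanish. Below, $g,g',G$ are evaluated at $W(r)$. On $(0,r_0)$ put
$$\xi=-\frac{v'}{4\pi rg},\qquad d=3\xi+r\xi',\qquad H=\frac{g^2d}{g'}.$$
The function $\xi$ is bounded. Indeed, $v'=O(r)$ near $0$. Near $r_0$, the condition $v'(r_0)=0$ gives $|v'|\le C\int_r^{r_0}g'|W'|=Cg$.

Equation (5.3) says that $H=g\,(v-rW'\xi)$. Differentiating and using $rW''=-2W'-4\pi rg$ gives $H'=4gW'\xi$. Therefore
$$\frac{d}{dr}\Big[r^3\xi\,(H-4G\xi)\Big]=r^2\Big[\Big(\frac{g^2}{g'}-\frac43G\Big)d^2+\frac43Gr^2\xi'^2\Big].$$
The bracket on the left vanishes at $0$ and at $r_0$. By (5.2), $\xi$ is constant. Since (5.2) is not an identity near $0$, this constant is zero. Hence $v=0$, as claimed.

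Apply the claim to $v=\partial W/\partial(W(0))$. It shows that the mass $\int g(W)$ has nonvanishing derivative with respect to $W(0)\in(0,\infty)$. So the mass determines $W$, which proves uniqueness.

**The expansion.** Let $b=\nu_0(U+u)-\mu$ and $v=u-b$. Then $v\to0$ uniformly, and the integrands below are supported in a fixed ball. The mass constraint gives $\int g'(W)v=o(\|u\|_*+|b|)$, so $b=\bar u+o(\|u\|_*)$. Moreover
$$\Phi(U+u)-E_0=\|u\|_*^2-\int\big[G(W+v)-G(W)-g(W)v\big].$$
Taylor's formula proves (5.1). Since $\Phi\ge E_0$, it follows by density that $K\ge0$ on $\dot H^1$.

**The kernel.** If $K(u)=0$, then $v=u-\bar u$ solves (5.3). Its spherical mean vanishes by the claim. Since $u\in L^6$, this forces $\bar u=0$.

Let $z(r)$ be a spherical harmonic coefficient of $u$ of degree $\ell\ge1$. The function $y=-W'>0$ solves the radial equation for degree $1$. Multiplying the equation for $z$ by $r^2z$ and integrating gives
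$$\int_0^\infty\Big[r^2y^2\big((z/y)'\big)^2+\big(\ell(\ell+1)-2\big)z^2\Big]dr=0.$$
The boundary terms vanish because $z=O(r)$ and $y\sim cr$ at $0$, while $z=cr^{-\ell-1}$ and $y=Mr^{-2}$ for large $r$. Hence $u\in\operatorname{span}\{\partial_iU\}$. Finally, $K\ge0$ is a compact perturbation of $\|\cdot\|_*^2$, so it is coercive on the orthogonal complement of this span. ∎

## 6. Proof of Theorem B

Call $Q_\hbar$ *centered* if $y=0$ minimizes $\|U_\hbar-U(\cdot-y)\|_*$. Every minimizer has a centered translate, because $\int\rho_{Q_\hbar}U(\cdot-y)$ is positive, continuous in $y$, and tends to zero at infinity.

For centered minimizers, $U_\hbar-U\perp\partial_iU$. Theorem A and classical uniqueness give $\|U_\hbar-U\|_*\to0$ for them. The translations in Theorem A must then tend to zero, so centered minimizers converge without translations or subsequences.

Let $\nu=\nu_0(U_\hbar)$. By Lemma 6 and (4.6),
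$$c\|U_\hbar-U\|_*^2\le\Phi(U_\hbar)-E_0\le E_\hbar-E_0-D_\hbar(U_\hbar-\nu).$$
The function $L_0(U_\hbar,\cdot)$ is maximal at $\nu$, and its second derivative $-\int g'(U_\hbar-\cdot)$ is at most $-c$ near $\mu$. Also $L_\hbar(U_\hbar,\mu_\hbar)\ge L_\hbar(U_\hbar,\nu)$ by Lemma 3(a). Hence
$$c|\mu_\hbar-\nu|^2\le D_\hbar(U_\hbar-\mu_\hbar)-D_\hbar(U_\hbar-\nu).$$
If $\theta\le1/2$, both right sides are $O(\hbar^{4(2+\theta)/5})$. If $\theta>1/2$, the terms $\kappa\hbar^2$ cancel and both are $o(\hbar^2)$. Since $|\nu-\mu|\le C\|U_\hbar-U\|_*$ by (5.1), the first assertion follows.

Now let $f$ be convex, so that $\theta=1$. Jensen's inequality gives
$$\operatorname{Hus}Q_\hbar(q,p)\ge f\big(e^{\hbar\Delta/4}W_\hbar(q)-\tfrac12|p|^2-\tfrac34\hbar\big).$$
Here $\Delta W_\hbar$ is bounded and $f$ is locally Lipschitz. Therefore
$$(Q-\operatorname{Hus}Q_\hbar)_+\le C(\hbar+|W_\hbar-W|)\,\mathbf 1_{\operatorname{supp}Q}.$$
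The two functions have equal mass, so their $L^1$ distance is twice the integral of the left side. This is $O(\hbar)$.

For the lower bound, choose $\phi\in C_c^\infty(\mathbb R^3)$ with $\int\rho_Q\Delta\phi\ne0$. Since $\|\rho_{Q_\hbar}-\rho_Q\|_{\dot H^{-1}}=o(\hbar)$,
$$\iint\phi(q)\,(\operatorname{Hus}Q_\hbar-Q)=\int\rho_{Q_\hbar}\,e^{\hbar\Delta/4}\phi-\int\rho_Q\phi=\frac\hbar4\int\rho_Q\Delta\phi+o(\hbar).\qquad∎$$

## 7. Uniqueness: proof of Theorem C, part 1

As in [L], uniqueness is deduced from nondegeneracy of a limit problem. The main step is convergence of the quantum density response, which we write as a double operator integral [BS].

**Step 1: $f$ is locally Lipschitz.** Put $e(s)=s\beta'-\beta$. By (B), $e(s)s^{-5/3}$ is nondecreasing. Hence
$$\beta(s)/s=\int_0^se(t)t^{-2}dt\le\tfrac32e(s)/s,$$
and so $s^2\beta''\ge\frac{10}9\beta$. By hypothesis, $\beta''$ is therefore bounded below by a positive constant on bounded intervals. Thus $f$ is locally Lipschitz, and it is $C^1$ away from $0$.

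It follows that the divided difference $f^{[1]}$, with $f^{[1]}(0,0):=0$, is bounded on $(-\infty,R]^2$ and continuous except possibly at $(0,0)$. It vanishes on $(-\infty,0]^2$ and at infinity.

**Step 2: the response form.** Suppose that for some $\hbar_n\to0$ there are distinct centered minimizers $Q_1,Q_2$. We suppress the index $n$ on them and on the associated $W_i,A_i,\Pi_i$. Both $W_i$ lie in a fixed $\mathcal W_R'$ and tend uniformly to $W$.

Give the Hilbert–Schmidt operators the inner product $\tau(X^*Y)$. Left multiplication by $A_1$ and right multiplication by $A_2$ are commuting self-adjoint operators $\mathcal A_1,\mathcal A_2$ on this space. For real $\phi,\psi\in\dot H^1\oplus\mathbb R$ and bounded Borel $k$, set
$$[\phi]=\Pi_1\phi+(1-\Pi_1)\phi\Pi_2,\qquad B_n^k(\phi,\psi)=\big\langle[\phi],k(\mathcal A_1,\mathcal A_2)[\psi]\big\rangle,\qquad B_n=B_n^{f^{[1]}}.$$
With $w_n=\rho_{\Pi_1}+\rho_{\Pi_2}$,
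$$|B_n^k(\phi,\psi)|\le\|k\|_\infty\|\phi\|_{L^2(w_n)}\|\psi\|_{L^2(w_n)}.\tag{7.1}$$

We have $Q_1-Q_2=f^{[1]}(\mathcal A_1,\mathcal A_2)[W_1-W_2]$. Indeed, if $u\in\operatorname{ran}\Pi_2$ and $A_2u=\lambda'u$, then
$$(f(A_1)-f(A_2))u=f^{[1]}(A_1,\lambda')(A_1-\lambda')u=f^{[1]}(A_1,\lambda')(W_1-W_2)u.$$
The adjoint computation applies on $\operatorname{ran}\Pi_1$, and the block $(1-\Pi_1)\cdot(1-\Pi_2)$ of both sides is zero. Consequently
$$\int\phi\,(\rho_{Q_1}-\rho_{Q_2})=B_n(\phi,W_1-W_2).\tag{7.2}$$

**Step 3: its limit.** We claim that if $\phi_n\rightharpoonup\phi$ and $\psi_n\rightharpoonup\psi$ in $\dot H^1\oplus\mathbb R$, then
$$B_n(\phi_n,\psi_n)\to\int g'(W)\phi\psi.\tag{7.3}$$
By Lemma 1, the $w_n$ are uniformly bounded and have uniformly small tails in $L^1\cap L^{3/2}$. By (7.1) and Rellich's theorem, it therefore suffices to treat fixed $\phi,\psi\in C_c^\infty$. For these we show that
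$$B_n^k(\phi,\psi)\to\iint\phi\psi\,k(a,a)\tag{7.4}$$
for three successive classes of kernels.

First let $k=h_1(\lambda)h_2(\lambda')$, with $h_i\in C_0(\mathbb R)$ and one of them, say $h_1$, vanishing on $(-\infty,-1/R]$. Then $\tau|h_1(A_1)|\le C$, and Lemma 2 gives
$$B_n^k(\phi,\psi)=\tau\big(\phi h_1(A_1)\psi h_2(A_2)\big)=\tau\big(\phi\psi\,(h_1h_2)(A_1)\big)+o(1).$$
Now (7.4) follows from the last assertion of Lemma 2.

Next let $k$ be continuous and vanish at infinity and on $(-\infty,0]^2$. Choose a continuous $\chi$ equal to $0$ on $(-\infty,-1/R]$ and to $1$ on $[0,\infty)$. Then
$$k=\chi(\lambda)k+(1-\chi(\lambda))\chi(\lambda')k.$$
By Stone–Weierstrass, $k$ is a uniform limit of sums of kernels of the first kind. So (7.4) follows from (7.1).

Finally, choose a bump $\chi_\varepsilon$ supported in $[-\varepsilon,\varepsilon]$, with $0\le\chi_\varepsilon\le1$ and $\chi_\varepsilon=1$ near $0$. The kernel $f^{[1]}\cdot(1-\chi_\varepsilon(\lambda)\chi_\varepsilon(\lambda'))$ is of the second kind. The remainder contributes at most
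$$C\|\phi\|_\infty\|\psi\|_\infty\,\tau\chi_\varepsilon(A_1)=O(\varepsilon)+o(1)$$
to the left side of (7.4), and $O(\varepsilon)$ to the right side. Since $\int f'(a)\,dp=g'(W)$, this proves (7.3).

**Step 4: conclusion.** Let $t_n=\|U_1-U_2\|_*+|\mu_1-\mu_2|>0$. Put $u_n=(U_1-U_2)/t_n$ and $b_n=(\mu_1-\mu_2)/t_n$. Along a subsequence, $u_n\rightharpoonup u\perp\partial_iU$ and $b_n\to b$. By (7.2) and equality of the masses,
$$\|u_n\|_*^2=\tfrac12B_n(u_n,u_n-b_n),\qquad B_n(1,u_n-b_n)=0.$$
By (7.3), the second identity gives $b=\bar u$. The first then gives
$$\|u\|_*^2\le\lim\|u_n\|_*^2=\tfrac12\int g'(W)(u-\bar u)^2 .$$
So $K(u)\le0$, and Lemma 6 gives $u=0$. Hence $b=0$ and $\|u_n\|_*\to0$, contradicting $\|u_n\|_*+|b_n|=1$.

Thus the centered minimizer is unique for small $\hbar$. Rotations preserve centered minimizers, so it is rotation invariant. ∎

## 8. Non-uniqueness: proof of Theorem C, part 2

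The mechanism is a Jahn–Teller instability: a weakly occupied degenerate shell lowers the free energy by concentrating in one orbital. A related concavity argument appears in [BLLS].

Let $\hbar_0$ be small enough for §3. Let $\mathcal I\subset(0,\hbar_0]$ be a compact interval on which the minimizer is unique up to translation. Place its center of mass, which exists by Lemma 1, at $0$. By uniqueness, $Q_\hbar$ is rotation invariant. So $W_\hbar$ is radial and nonincreasing, with $W_\hbar(0)>0$. A translate of $W_\hbar$ lies in $\mathcal W_R'$, so $W_\hbar\in\mathcal W_{2R}'$.

**Step 1: $\hbar\mapsto W_\hbar\in L^\infty$ is continuous on $\mathcal I$.** Let $\hbar_n\to\hbar$ in $\mathcal I$. As in Step 4 of §3, a subsequence of $Q_{\hbar_n}$ converges to a rotation invariant state $\gamma$, and
$$J_\hbar(\gamma)=\lim E_{\hbar_n}\le\lim J_{\hbar_n}\big((\hbar/\hbar_n)^3Q_\hbar\big)=E_\hbar .$$
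Hence $\gamma=Q_\hbar$. The densities are uniformly bounded and converge in $L^1$, so the potentials converge uniformly. The multipliers converge because
$$\mu_\hbar=\max\operatorname{spec}(U_\hbar-T)-\beta'(\|Q_\hbar\|).$$

**Step 2: no shell with $\ell\ge1$ enters or leaves.** Let $\lambda_{\ell,j}(\hbar)$ be the $j$-th highest min–max value of $W_\hbar-T$ on functions of the form $z(r)Y_{\ell0}$. By Step 1 it is continuous on $\mathcal I$. Suppose that $\ell\ge1$ and that $\lambda_{\ell,j}$ is positive at some point of $\mathcal I$ and nonpositive at another.

Choose $s_n\to0$ with $\beta(s_n)/s_n^2\to0$. By the intermediate value theorem, for large $n$ there is $\hbar_n\in\mathcal I$ with
$$(2\ell+1)f(\lambda_{\ell,j}(\hbar_n))=s_n.$$
Let $u_{n,i}=z_n(r)Y_{\ell i}$, $|i|\le\ell$, be the corresponding normalized eigenfunctions. Then
$$\gamma_n=Q_{\hbar_n}-\frac{s_n}{2\ell+1}\sum_{|i|\le\ell}|u_{n,i}\rangle\langle u_{n,i}|+s_n|u_{n,0}\rangle\langle u_{n,0}|$$
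is a state.

Use (2.3) with $V=U_{\hbar_n}$ and $\nu=\mu_{\hbar_n}$. The term $\tau(A\gamma)$ is unchanged, because mass has moved within one eigenspace of $A$. Therefore
$$0\le J_{\hbar_n}(\gamma_n)-E_{\hbar_n}\le(2\pi\hbar_n)^3\beta(s_n)-(2\pi\hbar_n)^6s_n^2\,\big\||x|^{-1}*\varrho_n\big\|_*^2,\tag{8.1}$$
where $\varrho_n=|z_n|^2\big(|Y_{\ell0}|^2-\frac1{4\pi}\big)$.

The $\hbar_n$ are bounded below. By Lemma 1, a subsequence of $u_{n,0}$ converges in $H^1$ to a normalized function $z(r)Y_{\ell0}$. Since $|Y_{\ell0}|$ is not constant, $\varrho_n$ has a nonzero limit in $L^{6/5}$. So the right side of (8.1) is at most $o(s_n^2)-cs_n^2$, which is negative for large $n$. This is a contradiction.

Hence the rank $N_\hbar$ of $Q_\hbar$ on the orthogonal complement of the radial functions is constant on $\mathcal I$.

**Step 3: counting.** On radial functions, $W_\hbar-T$ is unitarily equivalent to a Schrödinger operator on the half-line. Neumann bracketing at $r=2R$ shows that it has at most $C/\hbar$ positive eigenvalues. Also
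$$M/f(R)\le(2\pi\hbar)^3\operatorname{rank}Q_\hbar\le C.$$
Thus, for $\hbar_0$ small, $N_\hbar$ is bounded above and below by positive multiples of $\hbar^{-3}$, with constants independent of $\mathcal I$. Since $N_\hbar$ is constant on $\mathcal I$, the interval $\mathcal I$ cannot be $[c\hbar,\hbar]$ for a fixed small $c$.

Under (B), (4.5) and Theorem B with $\theta=0$ give
$$(2\pi\hbar)^3N_\hbar=|\{Q>0\}|+O(\hbar^{4/5}).$$
If $\mathcal I=[\hbar',\hbar]$, constancy of $N_\hbar$ forces $(\hbar'/\hbar)^3=1+O(\hbar^{4/5})$. Hence $\hbar-\hbar'=O(\hbar^{9/5})$. Every longer interval contains a point of non-uniqueness. ∎
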